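\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\covol}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Bounded common fundamental domains]{Bounded common fundamental domains for groups of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two cocompact discrete groups of isometries of hyperbolic space, or of any symmetric space of non-compact type, have a bounded measurable common fundamental domain as soon as their co-volumes agree. The two actions need not commute, and no arithmetic condition is imposed on the groups or on their relative position. The same holds on every connected Riemannian manifold, provided that the closed group generated by the two groups has a perfect Lie algebra. The proof needs neither amenability nor a spectral gap.
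\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{intr}

Two lattices of the same co-volume in $\br^n$ have a common measurable fundamental domain. This is a theorem of Han and Wang \cite{HW01}, who used it to construct Gabor bases; lattices in general position had been treated in \cite{Kol97}. Grepstad and Kolountzakis \cite{GK25} showed recently that the domain can be taken bounded (see also \cite{Spy26}). Dutkay, Han, Jorgensen and Picioroaga \cite{DHJP} asked when two measure preserving actions in general have a common fundamental domain. They gave a criterion for actions that commute, or that combine into an action of a semidirect product. From it they deduced the analogue of the Han--Wang theorem for two uniform lattices in a group of polynomial growth, where one lattice acts on the left and the other on the right.

The classical fundamental domains of geometry are outside the scope of these results. Two Fuchsian groups act on the hyperbolic plane from the same side. They do not commute, and the group they generate is non-amenable and usually dense. We show in Theorem \ref{thsym} that for cocompact groups the co-volume is nevertheless the only obstruction, and that the common domain can be chosen bounded. For instance, given any two closed hyperbolic surfaces of the same genus, and any choice of the two deck groups, one bounded measurable set tiles the hyperbolic plane under both groups.

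\begin{definition}
Let a countable group $\Gamma$ act on a measure space, preserving the measure. A measurable set $F$ {\it packs by $\Gamma$} if the sets $\gamma F$, $\gamma\in\Gamma$, are disjoint up to null sets. It is a {\it fundamental domain} if, in addition, they cover the space up to a null set. All fundamental domains have the same measure, the {\it co-volume} $\covol(\Gamma)$.
\end{definition}

\begin{definition}\cite{DHJP}
Suppose that $0<\covol(\Lambda)\leq\covol(\Gamma)<\infty$, and let $k$ be the integer part of $\covol(\Gamma)/\covol(\Lambda)$. A {\it common tiling system} consists of disjoint measurable sets $F_1,\dots,F_{k+1}$ such that
\begin{enumerate}
\item $F_1,\dots,F_k$ are fundamental domains for $\Lambda$, and $F_{k+1}$ packs by $\Lambda$;
\item $F_1\cup\dots\cup F_{k+1}$ is a fundamental domain for $\Gamma$.
\end{enumerate}
We call it {\it bounded} if all these sets are relatively compact.
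\end{definition}

If the co-volumes are equal, then $F_2$ is null and $F_1$ is a common fundamental domain.\medskip

{\bf Main Problem.} Decide whether two cocompact discrete groups of isometries of the same manifold have a bounded common tiling system.\medskip

\begin{theorem}\label{thsym}
Let $\Gamma$ and $\Lambda$ be cocompact discrete groups of isometries of a symmetric space of non-compact type, with $\covol(\Gamma)\geq\covol(\Lambda)$. Then they have a bounded common tiling system. In particular, they have a bounded common fundamental domain if and only if $\covol(\Gamma)=\covol(\Lambda)$.

The same is true for two uniform lattices in a connected semisimple Lie group without compact factors, both acting on the group on the left.
\end{theorem}

This is a special case of our main result. Recall that a Lie algebra $\fh$ is {\it perfect} if $[\fh,\fh]=\fh$. Examples are the zero algebra, the semisimple algebras, and the Lie algebra of the isometry group of $\br^n$ for $n\geq3$.

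\begin{theorem}\label{thmain}
Let $\Gamma$ and $\Lambda$ be cocompact discrete groups of isometries of a connected Riemannian manifold, with $\covol(\Gamma)\geq\covol(\Lambda)$. Suppose that the closure of the group generated by $\Gamma$ and $\Lambda$ has a perfect Lie algebra. Then the two actions have a bounded common tiling system.
\end{theorem}

\begin{corollary}\label{corsph}
Any two finite subgroups of $SO(3)$ of the same order have a common measurable fundamental domain on the sphere $S^2$.
\end{corollary}

Some hypothesis is needed in Theorem \ref{thmain}. In the Euclidean plane there are two crystallographic groups of the same co-volume with no common fundamental domain at all (Example \ref{exeuc}). We do not classify the pairs for which the Lie algebra is not perfect, and we do not treat groups that are not cocompact.

A common fundamental domain inside a compact set $\Omega$ is a measurable perfect matching in a bipartite graph. The vertices are the $\Gamma$-orbits and the $\Lambda$-orbits, and each $x\in\Omega$ is an edge joining $\Gamma x$ to $\Lambda x$. Hall's theorem fails for measurable matchings, even in regular graphs \cite{Lac88,Kun21}, and two general substitutes are known. One is amenability \cite{BKS21}, which is not available here. The other is expansion \cite{LN11,GMP22}, which for a dense subgroup of a Lie group means a local spectral gap. Such a gap is known in simple Lie groups when the generators have algebraic entries \cite{BG08,BdS16,BIS17}. For arbitrary generators it is, to our knowledge, open even in $SO(3)$. But Fuchsian groups come in continuous families, and in any case $\Lambda$ may be replaced by an arbitrary conjugate, so algebraic entries are exceptional in our problem.

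We do not prove a spectral gap. We use instead the Solovay--Kitaev theorem \cite{Kit97,DN06,Kup15}, which holds for every dense subgroup, and which in compact groups is the source of the weak spectral bounds of \cite{Dol02,Var13}. It allows one to correct an error that is smooth at scale $\delta$ at a cost that is a power of $\log(1/\delta)$. It says nothing about general measurable sets. The main point is therefore to construct approximate solutions with error $\epsilon$ that have essentially no detail below the scale $\exp(-C\log^3(1/\epsilon))$, however close to the identity the short words in the generators may come. For such solutions the corrections are summable.

Two ingredients of this construction are borrowed. Rounding a fractional matching one binary digit at a time along alternating paths is a standard device, see e.g.\ \cite{Fis20}. The way we orient these paths is adapted from min-wise hashing \cite{Bro97}.

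In section \ref{gen} we prove the result on a homogeneous space. In section \ref{lat} we deduce the statements above.

\section{General results}\label{gen}

Throughout this section $H$ is a second countable Lie group, possibly disconnected, whose Lie algebra $\fh$ is perfect. We let $K$ be a compact subgroup and $M=H/K$. The subgroups $\Gamma$ and $\Lambda$ are uniform lattices in $H$, and the group $\Delta$ that they generate is dense in $H$. We assume that no element of $\Gamma\cup\Lambda$ other than $1$ fixes a subset of $M$ of positive measure. Put
$$V=\covol(\Gamma),\qquad \kappa=\covol(\Gamma)/\covol(\Lambda).$$

\begin{theorem}\label{thhom}
If $\kappa\geq1$, then the actions of $\Gamma$ and $\Lambda$ on $M$ have a bounded common tiling system consisting of Borel sets.
\end{theorem}

Fix a Haar measure $m$ on $H$; it is bi-invariant because $H$ has a lattice. Fix also a Riemannian metric on $H$ that is invariant under left translations and under right translations by $K$. Both descend to $M$, and we identify functions on $M$ with right $K$-invariant functions on $H$. Points in different components are at infinite distance. We write $B(x,r)$ for the open ball and $|g|=d(1,g)$. The letters $C,c$ denote positive constants that depend only on these data and on objects fixed once and for all.

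For functions on $H$ let
$$L_g\varphi(x)=\varphi(g^{-1}x),\qquad R_g\varphi(x)=\varphi(xg^{-1}),\qquad \varphi*\mu=\int_H (R_g\varphi)\,\mu(g)\,dg,$$
$$P_\Gamma\varphi(x)=\sum_{\gamma\in\Gamma}\varphi(\gamma x),\qquad P_\Lambda\varphi(x)=\sum_{\lambda\in\Lambda}\varphi(\lambda x).$$
The operators $P_\Gamma$ and $P_\Lambda$ commute with every $R_g$, hence with right convolution. For $0<\delta\leq1$ choose a smooth probability density $\omega_\delta$, supported in $B(1,\delta)$ and invariant under conjugation by $K$, with $\|\nabla\omega_\delta\|_1\leq C/\delta$. Convolution with $\omega_\delta$ preserves right $K$-invariance, and
\begin{equation}\label{eqlip}
\Lip(\varphi*\omega_\delta)\leq C\delta^{-1}\|\varphi\|_\infty .
\end{equation}

The first lemma is the Solovay--Kitaev theorem. We give the proof because we need the partial products to stay in a compact set.

\begin{lemma}\label{lemsk}
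For every compact $Q\subset H$ there are a compact set $Q^*$ and constants $C,A\geq1$ with the following property. For $g\in Q$ and $0<\tau\leq\frac12$ there is a product $w=\theta_1\cdots\theta_\ell$ of elements of $\Gamma\cup\Lambda$ such that
$$d(w,g)\leq\tau,\qquad \ell\leq C\log^A(1/\tau),\qquad \theta_i\cdots\theta_\ell\in Q^*\mbox{ for all }i.$$
\end{lemma}

\begin{proof}
Let $n=\dim H$. Since $\fh$ has a basis consisting of brackets, every $Z\in\fh$ with $\|Z\|\leq r$ is a sum $\sum_{i=1}^n[X_i,Y_i]$ with $\|X_i\|,\|Y_i\|\leq C\sqrt r$. For small $r$ the group commutator satisfies
$$[\exp X_i,\exp Y_i]=\exp([X_i,Y_i]+O(r^{3/2})).$$
The commutator is a smooth map that equals $1$ when either argument is $1$. So moving these two arguments by a distance $r$ moves it by $O(r^{3/2})$. Hence there is $r_0\in(0,\frac12)$ with the following property. If $|z|\leq r\leq r_0$, then there are $x_i,y_i$ with $|x_i|,|y_i|\leq C\sqrt r\leq1$ such that
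\begin{equation}\label{eqsk}
d\Big(z,\prod_{i=1}^n[x_i',y_i']\Big)\leq r^{4/3}\quad\mbox{whenever }d(x_i,x_i')\leq r,\ d(y_i,y_i')\leq r .
\end{equation}

Choose a finite symmetric set $S\subset\Delta$ that contains a point within distance $r_0$ of every $g$ with $|g|\leq1$. Put $r_{j+1}=r_j^{4/3}$. For $|g|\leq1$ we define words $w_j(g)$ in $S$, of length at most $(4n+1)^j$, with $d(w_j(g),g)\leq r_j$. The word $w_0(g)$ is a single letter. Given the words $w_j$, apply \eqref{eqsk} to $z=w_j(g)^{-1}g$ and set
$$w_{j+1}(g)=w_j(g)\prod_{i=1}^n[w_j(x_i),w_j(y_i)].$$
Since $\log(1/r_j)=(4/3)^j\log(1/r_0)$, the length needed for accuracy $\tau$ is at most $C\log^A(1/\tau)$.

Suppose that for all $|g|\leq 1$ every initial segment $p$ of $w_j(g)$ has $|p|\leq|g|+b_j$. This holds with $b_0=r_0$. An initial segment of an inverse word $w^{-1}$ equals $w^{-1}$ times an initial segment of $w$. So each new initial segment of $w_{j+1}(g)$ is a product of $w_j(g)$, at most $4n$ elements of norm $O(\sqrt{r_j})$, and an initial segment of some $w_j(x_i)$ or $w_j(y_i)$. We can therefore take $b_{j+1}=b_j+C\sqrt{r_j}$, and the $b_j$ are bounded.

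Finally, $Q$ is covered by finitely many balls $B(s,1)$ with $s\in\Delta$. We prefix the appropriate $s$, and then spell out each of the finitely many letters used as a word in $\Gamma\cup\Lambda$. The initial segments stay in a compact set, and hence so do the final segments.
\end{proof}

Next we solve the linear problem of prescribing both periodizations. For $N\geq2$ write $\|u\|_{(N)}=\max(\|u\|_\infty,\Lip(u)/N)$.

\begin{lemma}\label{lemlin}
There are a compact set $W=WK\subset H$ and constants $C,A$ such that the following holds. For every $N\geq2$ there is a linear map $T_N$, defined on the pairs $(u,v)$ of Lipschitz functions on $\Gamma\backslash H$ and $\Lambda\backslash H$ that have equal integrals, such that $\varphi=T_N(u,v)$ is continuous, is supported in $W$, and satisfies
$$P_\Gamma\varphi=u,\qquad P_\Lambda\varphi=v,\qquad \|\varphi\|_\infty\leq C(\log N)^A\max(\|u\|_{(N)},\|v\|_{(N)}).$$
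\end{lemma}

\begin{proof}
Fix smooth compactly supported functions $\beta_\Gamma,\beta_\Lambda,\beta$ with $P_\Gamma\beta_\Gamma=1$, $P_\Lambda\beta_\Lambda=1$ and $\int\beta=1$. Let $Q$ be a compact set that contains the $1$-neighborhoods of their supports. The function $\Phi_0=\beta_\Lambda v-\beta_\Gamma u$ has integral zero. It is enough to write it as $\varphi'+\varphi''$ with $P_\Gamma\varphi'=0$ and $P_\Lambda\varphi''=0$, with suitable bounds and supports, because then we can take
$$\varphi=\beta_\Gamma u+\varphi'=\beta_\Lambda v-\varphi''.$$

Let $\Phi$ be any Lipschitz function supported in $Q$ with $\int\Phi=0$, and write $\|\Phi\|_{\Lip}=\|\Phi\|_\infty+\Lip(\Phi)$. Put $\Phi_g(x)=\Phi(x)\beta(gx)$. This vanishes unless $g\in QQ^{-1}$, and
$$\int_H\Phi_g\,dg=\Phi,\qquad \int_H L_g\Phi_g(x)\,dg=\beta(x)\int_H\Phi(g^{-1}x)\,dg=0 .$$
Given $\tau$, choose words $w(g)$ as in Lemma \ref{lemsk} for $g\in QQ^{-1}$. Using a finite net, we can make $w$ a Borel function with finitely many values. Define
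$$\Phi'=\int_H L_{w(g)}\Phi_g\,dg=\int_H(L_{w(g)}\Phi_g-L_g\Phi_g)\,dg .$$
Then $\int\Phi'=0$. For $y$ in a fixed compact set we have $d(w(g)y,gy)\leq C\tau$, and $L_g\Phi_g$ is supported in $\supp\beta$. So there are constants $C_1\geq 1$ and $\tau_0\leq\frac12$ such that, for $\tau\leq\tau_0$, the function $\Phi'$ is supported in $Q$ and
\begin{equation}\label{eqstep}
\|\Phi'\|_{\Lip}\leq C_1\|\Phi\|_{\Lip},\qquad \|\Phi'\|_\infty\leq C_1\tau\|\Phi\|_{\Lip}.
\end{equation}
If $w(g)=\theta_1\cdots\theta_\ell$ and $\psi_i=L_{\theta_{i+1}\cdots\theta_\ell}\Phi_g$, then
$$\Phi_g-L_{w(g)}\Phi_g=\sum_{i=1}^\ell(\psi_i-L_{\theta_i}\psi_i).$$
The $i$-th term is killed by $P_\Gamma$ if $\theta_i\in\Gamma$, and by $P_\Lambda$ otherwise. All terms are supported in a fixed compact set $W$, which we take to be right $K$-invariant and to contain $Q$. Integrating in $g$, we split $\Phi-\Phi'$ into a function killed by $P_\Gamma$ and a function killed by $P_\Lambda$. Both are continuous, supported in $W$, and bounded by $C\log^A(1/\tau)\|\Phi\|_\infty$.

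Now let $\eta=\max(\|u\|_{(N)},\|v\|_{(N)})$, so that $\|\Phi_0\|_\infty\leq C\eta$ and $\|\Phi_0\|_{\Lip}\leq CN\eta$. Define $\Phi_{j+1}=(\Phi_j)'$, using $\tau_j=\tau_0N^{-1}(2C_1)^{-j-1}$. By \eqref{eqstep}, $\|\Phi_j\|_\infty\leq C2^{-j}\eta$. Summing the splittings of $\Phi_j-\Phi_{j+1}$ gives $\varphi'$ and $\varphi''$, with the bound
$$C\eta\sum_{j\geq0}2^{-j}(j+\log N)^A\leq C\eta(\log N)^A .$$
For fixed $N$, every step is linear in $(u,v)$.
\end{proof}

If $u$ and $v$ are right $K$-invariant, then averaging $T_N(u,v)$ over $K$ gives a function on $M$ with the same properties.

The logarithm in Lemma \ref{lemlin} already matters for the existence of a {\it non-negative} solution. It lets us play the exponential distortion of right translations against exponential mixing.

\begin{lemma}\label{lemf}
There is a continuous compactly supported function $f\geq0$ on $M$ with $P_\Gamma f=1$, $P_\Lambda f=\kappa$, and $f\geq c>0$ on $W$.
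\end{lemma}

\begin{proof}
Choose a smooth compactly supported function $\psi\geq0$ on $H$ that is positive on $W$ and has integral $V$. Choose a compact set $Q$ with $\Gamma Q=\Lambda Q=H$, and a smooth compactly supported probability density $\mu$ that is positive on $Q^{-1}Q$. Let $\mu_n$ be its $n$-th convolution power, and
$$u_n=P_\Gamma(\psi*\mu_n)-1,\qquad v_n=P_\Lambda(\psi*\mu_n)-\kappa .$$
These functions have integral zero on $\Gamma\backslash H$ and $\Lambda\backslash H$, respectively. On each of these compact spaces, convolution with $\mu$ is a Markov operator whose kernel is bounded below. So it contracts the supremum norm of functions with integral zero by a factor $\rho<1$. Since $u_n=u_{n-1}*\mu$ with $\mu$ smooth, and likewise for $v_n$, the supremum norms and the Lipschitz constants of $u_n,v_n$ are at most $C\rho^n$.

For $g\in\supp\mu_n$ we have $\|\Ad(g^{\pm1})\|\leq N_n:=C_2^n$, with a constant $C_2\geq2$. Hence $R_g^{-1}u_n$ and $R_g^{-1}v_n$ have $\|\cdot\|_{(N_n)}$-norm at most $C\rho^n$. They depend continuously on $g$ in this norm. Put
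$$\varphi_n=\int_H R_g\,T_{N_n}(R_g^{-1}u_n,R_g^{-1}v_n)\,\mu_n(g)\,dg .$$
Then $P_\Gamma\varphi_n=u_n$ and $P_\Lambda\varphi_n=v_n$. By Lemma \ref{lemlin},
$$|\varphi_n|\leq Cn^A\rho^n\,(\one_W*\mu_n)\leq Cn^A\rho^n\,(\psi*\mu_n).$$
Fix $n$ so large that the last factor $Cn^A\rho^n$ is at most $\frac12$. Then $\psi*\mu_n-\varphi_n$ has the required periodizations and is at least $\frac12\psi*\mu_n$, which is positive on $W$. Let $f$ be its average over right translations by $K$.
\end{proof}

Fix this $f$, and let $\Omega\subset M$ be the closed $3$-neighborhood of its support. In the next three lemmas we assume that $\kappa=1$.

\begin{definition}
A {\it tiling function} is a continuous compactly supported function $h\geq0$ on $M$ with $P_\Gamma h=P_\Lambda h=1$. For a Borel function $g$ on $M$ with finitely many values, let $\partial_rg$ be the set of $x$ such that $g$ is not constant on $B(x,r)$, and put
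$$\per(g)=\sup_{0<r\leq1}\frac{m(\partial_rg)}{r}.$$
\end{definition}

A tiling function takes values in $[0,1]$ and has integral $V$. We will pass back and forth between tiling functions and sets that almost tile. We begin with the passage from sets to functions.

\begin{lemma}\label{lemrep}
Let $0<\epsilon\leq\frac12$ and $P\geq1$. Let $F\subset\Omega$ be a Borel set that packs by $\Gamma$ and by $\Lambda$, with $m(F)\geq V-\epsilon$ and $\per(\one_F)\leq P$. Then there is a tiling function $h$, supported within distance $2\epsilon$ of $F\cup\supp f$, such that
$$\Lip(h)\leq CP/\epsilon,\qquad \|h-\one_F\|_1\leq C\sqrt\epsilon\,\log^A(P/\epsilon).$$
\end{lemma}

\begin{proof}
Put $\eta=\sqrt\epsilon$ and $q=1-\eta$. The first step is to spread out the error, which is small only in $L^1$, until it is uniformly small. We construct a function $g\geq0$, vanishing outside $F\cup\supp f$, with
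\begin{equation}\label{eqtaper}
|P_\Gamma g-1|\leq\eta,\quad |P_\Lambda g-1|\leq\eta\quad\mbox{a.e.},\qquad \|g-\one_F\|_1\leq2\eta .
\end{equation}

Discard a $\Delta$-invariant null set, so that both actions are free and $F$ meets every $\Gamma$-orbit and every $\Lambda$-orbit at most once. Consider the graph whose vertices are these orbits, measured by means of fundamental domains, and whose edges are the points $x\in\Omega$. Direct $x$ from $\Gamma x$ to $\Lambda x$ if $x\notin F$, and the other way if $x\in F$. Write $x^-$ for its tail and $x^+$ for its head, and give it the weight $p(x)=|f(x)-\one_F(x)|$.

A $\Gamma$-orbit that misses $F$ is a {\it source}: it has no incoming edges, and its outgoing weight is $1$. A $\Lambda$-orbit that misses $F$ is, in the same way, a {\it sink}. For these vertices $o$ put $p(o)=1$. The sources have measure $V-m(F)\leq\epsilon$, and so do the sinks. At a vertex $o$ that contains a point $x_0$ of $F$, the incoming and the outgoing weight both equal $p(o):=1-f(x_0)$.

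Define measurable functions $a,b$ on the vertices, with values in $[0,1]$, by setting $a=1$ at the sources, $b=1$ at the sinks, and elsewhere
$$p(o)a(o)=q\sum_{x^+=o}p(x)a(x^-),\qquad p(o)b(o)=q\sum_{x^-=o}p(x)b(x^+).$$
When $p(o)=0$ we take $a(o)=b(o)=0$. These equations are solved by iteration, since $q<1$. Put
$$\chi(x)=1-(1-a(x^-))(1-b(x^+)),\qquad g=(1-\chi)\one_F+\chi f .$$
On the edges at a source or a sink we have $\chi=1$, so the sum of $g$ over such an orbit is $1$. At any other vertex $o$, the sum of $g$ differs from $1$ by plus or minus
\begin{align*}
\sum_{x^+=o}p(x)\chi(x)-\sum_{x^-=o}p(x)\chi(x)
&=p(o)\Big[(1-a)\Big(1-\frac bq\Big)-\Big(1-\frac aq\Big)(1-b)\Big]\\
&=p(o)(a-b)\frac{\eta}{q},
\end{align*}
where $a=a(o)$ and $b=b(o)$ lie in $[0,q]$. This proves the first two inequalities in \eqref{eqtaper}.

Let $I=\int p(x)a(x^-)\,dm(x)$. Group the edges by their tails, use the equation for $a$, and then regroup by heads. This gives $I\leq\epsilon+qI$, so $I\leq\eta$. The same bound holds for $\int p(x)b(x^+)\,dm(x)$. Since $|g-\one_F|=p\chi$ and $\chi(x)\leq a(x^-)+b(x^+)$, the last inequality in \eqref{eqtaper} follows.

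Now let $\delta=\epsilon/P$ and $g_1=g*\omega_\delta$. We have
\begin{equation}\label{eqsm}
\|\one_F*\omega_\delta-\one_F\|_1\leq m(\partial_\delta\one_F)\leq\epsilon,
\end{equation}
so $\|g_1-\one_F\|_1\leq3\eta$. The functions $u=P_\Gamma g_1-1$ and $v=P_\Lambda g_1-1$ have equal integrals. By \eqref{eqtaper} and \eqref{eqlip}, their $\|\cdot\|_{(N)}$-norms are at most $\eta$ for $N=C/\delta$. Lemmas \ref{lemlin} and \ref{lemf} give a continuous function $\varphi$ on $M$ with
$$P_\Gamma\varphi=u,\qquad P_\Lambda\varphi=v,\qquad |\varphi|\leq tf,\quad\mbox{where }t=C\eta\log^A(P/\epsilon).$$
Then $h_1=(g_1-\varphi+tf)/(1+t)$ is a tiling function, and $\|h_1-g_1\|_1\leq Ct$. By \eqref{eqlip} and \eqref{eqsm}, the tiling function $h=h_1*\omega_\delta$ has all the required properties.
\end{proof}

For the passage from functions to sets we need two elementary decompositions of $M$.

{\it Tiles.} There is a bounded open set $D$ whose $\Gamma$-translates, the {\it $\Gamma$-tiles}, are disjoint and cover the complement of a closed set $Z_\Gamma$, where $Z_\Gamma$ lies in a locally finite union of compact pieces of smooth hypersurfaces. Indeed, cover $\Gamma\backslash M$ by the images of finitely many small geodesic balls $B_i$, such that $\gamma\overline{B_i}$ misses $\overline{B_i}$ unless $\gamma$ fixes the center. The stabilizer of the center acts on $B_i$ linearly and faithfully in normal coordinates, so it has an open polyhedral sector $B_i'$ as a fundamental domain. Take
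$$D=\bigcup_i\Big(B_i'\setminus\Gamma\bigcup_{j<i}\overline{B_j}\Big).$$
We fix an enumeration of the $\Gamma$-tiles, and do the same for $\Lambda$. The $r$-neighborhood of $Z_\Gamma\cup Z_\Lambda$ meets $\Omega$ in a set of measure at most $Cr$.

{\it Cells.} Using cubic grids in finitely many charts, we can partition the $2$-neighborhood of $\Omega$ into finitely many Borel {\it cells} of diameter less than a given $\delta\leq1$, in such a way that
\begin{equation}\label{eqcell}
m\{x\,|\,d(x,\Omega)\leq1,\ B(x,r)\mbox{ is not contained in a cell}\}\leq Cr/\delta
\end{equation}
for all $0<r\leq 1$.

The next lemma removes one binary digit. Its constants do not depend on how closely the elements of $\Delta$ approach the identity.

\begin{lemma}\label{lembit}
Let $j\geq1$ and $T\geq2$ be integers, and let $P\geq1$. Let $g:M\to[0,1]\cap2^{-j}\bz$ be a Borel function that vanishes outside $\Omega$, with $\per(g)\leq P$ and
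\begin{equation}\label{eqpack}
P_\Gamma g\leq1,\qquad P_\Lambda g\leq1\qquad\mbox{a.e.}
\end{equation}
Then there are Borel functions $g^+,g^-:M\to[0,1]\cap2^{1-j}\bz$, which vanish wherever $g$ does and satisfy \eqref{eqpack}, and a set $E$, such that
$$\per(g^\pm)\leq CT^3P,\qquad \frac{g^++g^-}2=g-2^{-j}\one_E,\qquad m(E)\leq\frac{C\log T}{T}.$$
\end{lemma}

\begin{proof}
Let $O$ be the set where $2^jg$ is odd. In each $\Gamma$-orbit outside $Z_\Gamma$, list the finitely many points of $O$ in the order of the tiles that contain them. Pair the first with the second, the third with the fourth, and so on. Let $\sigma_\Gamma$ be the involution of $O$ that exchanges paired points and fixes all others. Define $\sigma_\Lambda$ in the same way. Both involutions preserve $m$.

To each $x\in O$ we attach a sequence $(x_i)$, indexed by an interval of integers, with $x_0=x$. The points $x_{2i}$ and $x_{2i+1}$ are exchanged by $\sigma_\Gamma$, and the points $x_{2i-1}$ and $x_{2i}$ by $\sigma_\Lambda$. In each direction the sequence stops when the involution to be applied fixes the current point. We call $x_1$ and $x_{-1}$, when they exist, the {\it neighbors} of $x$. The sequence attached to $x_{\pm1}$ is $(x_{\pm1-i})_i$. Each map $x\mapsto x_i$ is injective and preserves $m$ on its domain.

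Call $y\in O$ {\it $r$-regular} if $B(y,r)$ misses $Z_\Gamma\cup Z_\Lambda$, and $g$ is constant on $B(\theta y,r)$ for every $\theta\in\Gamma\cup\Lambda$. In that case $B(y,r)$ lies in $O$, in one $\Gamma$-tile and in one $\Lambda$-tile. Moreover, on this ball $\sigma_\Gamma$ coincides with a single element of $\Gamma$, and $\sigma_\Lambda$ with a single element of $\Lambda$. Only a fixed finite set of elements $\theta$ can bring a point of $\Omega$ within distance $1$ of $\Omega$. Therefore
\begin{equation}\label{eqreg}
m\{y\in O\,|\,y\mbox{ is not $r$-regular}\}\leq CPr\qquad(0<r\leq1).
\end{equation}

Take cells of diameter less than $\delta=1/(T^2P)$. Call $x\in O$ {\it good} if all the points $x_i$ with $|i|\leq T+1$ are $\delta$-regular. By \eqref{eqreg}, the points that are not good have measure at most $C/T$. We claim:
\begin{equation}\label{eqpar}
\begin{gathered}
\mbox{if $x$ is good, $|i|,|l|\leq T+1$, and $x_i,x_l$ lie in the same cell,}\\
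\mbox{then $l-i$ is even.}
\end{gathered}
\end{equation}
Suppose that $i<l$, that $l-i$ is odd, and that $d(x_i,x_l)<\delta$. The involution that takes $x_i$ to $x_{i+1}$ also takes $x_l$ to $x_{l-1}$, and it is an isometry on $B(x_i,\delta)$. So $d(x_{i+1},x_{l-1})<\delta$. Repeating this, we reach two consecutive points of the sequence at distance less than $\delta$. They are distinct points of one $\Gamma$-orbit or of one $\Lambda$-orbit, and they lie in the same tile of that group. This is impossible, and \eqref{eqpar} is proved.

Choose a linear order of the cells and an integer $t\in[1,T]$, independently and uniformly at random. For $x\in O$, consider the least cell visited by the points $x_i$ with $|i|\leq t$. Put $s(x)=1$ if one of these visits to it has an even index $i$, and $s(x)=-1$ otherwise. Let $E$ be the set of $x\in O$ that have a neighbor $x'$ with $s(x')=s(x)$.

Let $x$ be good, and let $n_t$ be the number of cells visited by the $x_i$ with $|i|\leq t$. Suppose that the least cell visited for $|i|\leq t+1$ is already visited for $|i|\leq t-1$. Then this cell determines $s$ both at $x$ and at its neighbors, and \eqref{eqpar} shows that $x\notin E$. So for given $t$, the probability that $x\in E$ is at most
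$$1-\frac{n_{t-1}}{n_{t+1}}\leq\log\frac{n_{t+1}}{n_{t-1}} .$$
The average of the right side over $t$ is at most $2\log(2T+3)/T$. By Fubini's theorem we can fix the order and $t$ so that $m(E)\leq C\log T/T$.

Define
$$g^\pm=g\pm2^{-j}s\ \mbox{ on }O\setminus E,\qquad g^\pm=g-2^{-j}\ \mbox{ on }E,\qquad g^\pm=g\ \mbox{ outside }O.$$
These functions take values in $[0,1]\cap2^{1-j}\bz$ and have the stated average. The sum over two paired points does not increase: either their signs are opposite and the changes cancel, or the value at one of them is lowered. An orbit outside $Z_\Gamma\cup Z_\Lambda$ contains at most one unpaired point of $O$. If it contains one, then the sum of $g$ over the orbit is an odd multiple of $2^{-j}$, hence at most $1-2^{-j}$. So $g^\pm$ satisfy \eqref{eqpack}.

It remains to bound $\per(g^\pm)$. If $x\notin O$ and $x\notin\partial_rg$, then $g^\pm$ are constant on $B(x,r)$. Suppose that $x\in O$, and that every $x_i$ with $|i|\leq T+1$ is $r$-regular and has $B(x_i,r)$ inside a cell. Then for all $y\in B(x,r)$ the points $y_i$ with $|i|\leq T+1$ exist for the same indices as the $x_i$, and lie in the same cells. These data determine $s(y)$ and whether $y\in E$, so again $g^\pm$ are constant on $B(x,r)$. By \eqref{eqreg} and \eqref{eqcell},
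$$m(\partial_rg^\pm)\leq Pr+CT(Pr+r/\delta)\leq CT^3Pr.\qedhere$$
\end{proof}

\begin{lemma}\label{lemround}
Let $h$ be a tiling function supported in $\Omega$, with $\Lip(h)\leq L$ for some $L\geq1$, and let $0<\epsilon\leq\frac12$. Then there is a Borel set $F\subset\{h>0\}$ that packs by $\Gamma$ and by $\Lambda$, such that $m(F)\geq V-\epsilon$ and
$$\|\one_F-h\|_1\leq2\int h(1-h)\,dm+\epsilon,\qquad \per(\one_F)\leq L\exp\big(C\log^2(1/\epsilon)\big).$$
\end{lemma}

\begin{proof}
It is enough to obtain the two error terms $\epsilon$ up to a constant factor, since we can then replace $\epsilon$ by $c\epsilon$. Consider the affine functional
$$\Psi(g)=\int\big(g(1-2h)+h\big)\,dm+\frac1\epsilon\int(h-g)\,dm .$$
We have $\Psi(h)=2\int h(1-h)\,dm$. Subtracting from $g$ a non-negative function of integral $\tau$ increases $\Psi$ by at most $2\tau/\epsilon$.

Let $J$ be the least integer with $2^{-J}\leq\epsilon^2$, and take cells of diameter less than $2^{-J}/L$. On each cell let $g_J$ be the infimum of $h$, rounded down to a multiple of $2^{-J}$, and let $g_J=0$ outside the cells. Then $0\leq h-g_J\leq2\epsilon^2\one_\Omega$, so $g_J$ satisfies \eqref{eqpack} and $\Psi(g_J)\leq\Psi(h)+C\epsilon$. By \eqref{eqcell}, $\per(g_J)\leq C2^JL$.

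For $j=J,J-1,\dots,1$, apply Lemma \ref{lembit} to $g_j$ with $T=\lceil\epsilon^{-3}\rceil$. Let $g_{j-1}$ be the one of $g_j^+,g_j^-$ with the smaller value of $\Psi$. Since $\log T/T\leq C\epsilon^2$, we get $\Psi(g_{j-1})\leq\Psi(g_j)+C2^{-j}\epsilon$. The function $g_0$ is the indicator of a set $F\subset\{h>0\}$ that packs by both groups, and
$$\|\one_F-h\|_1+\frac{V-m(F)}\epsilon=\Psi(\one_F)\leq2\int h(1-h)\,dm+C\epsilon .$$
Both terms on the left are non-negative, and the right side is bounded by a constant. This gives the first two estimates. Finally,
$$\per(\one_F)\leq C2^JL\,(CT^3)^J\leq L\exp\big(C\log^2(1/\epsilon)\big).\qedhere$$
\end{proof}

We can now prove Theorem \ref{thhom}.

\begin{proof}[Proof of Theorem \ref{thhom}]
{\it The case $\kappa=1$.} Start with the tiling function $h_0=f*\omega_1$. For $n\geq1$, obtain a set $F_n$ from $h_{n-1}$ by Lemma \ref{lemround}, and then a tiling function $h_n$ from $F_n$ by Lemma \ref{lemrep}, both with $\epsilon=2^{-n}$. The support of $h_n$ lies within distance $1+2\sum_{i=1}^n2^{-i}<3$ of $\supp f$, so everything stays in $\Omega$.

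The two lemmas give bounds $\per(\one_{F_n})\leq P_n$ and $\Lip(h_n)\leq L_n$ with
$$P_n=L_{n-1}e^{Cn^2},\qquad L_n=C2^nP_n .$$
Hence $\log P_n\leq Cn^3$, and
$$\|h_n-\one_{F_n}\|_1\leq e_n:=Cn^{3A}2^{-n/2}.$$
Pointwise, $h_n(1-h_n)\leq|h_n-\one_{F_n}|$. So Lemma \ref{lemround} gives $\|\one_{F_{n+1}}-h_n\|_1\leq2e_n+2^{-n-1}$, and therefore
$$\sum_n m(F_n\triangle F_{n+1})\leq\sum_n(3e_n+2^{-n-1})<\infty .$$
Thus the $F_n$ converge in measure to a Borel set $F\subset\Omega$. It packs by both groups and has measure $V$, so it is a fundamental domain for both.

{\it The case when $\kappa=k$ is an integer.} Apply the first case to the group $H\times\bz/k\bz$, the compact subgroup $K\times\{0\}$, and the lattices $\Gamma\times\bz/k\bz$ and $\Lambda\times\{0\}$. These lattices have the same co-volume and satisfy our standing assumptions. Write their bounded common fundamental domain as $\bigcup_{i=1}^kF_i\times\{i\}$. Each $F_i$ is a fundamental domain for $\Lambda$. The $F_i$ are disjoint up to null sets, and their union is a fundamental domain for $\Gamma$.

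{\it The case $k<\kappa<k+1$.} Here there is room to spare, and once we have $f$ the argument of Lyons and Nazarov \cite{LN11} applies (see also \cite{BBW26}). Let $X$ and $Y$ be the spaces of $\Gamma$-orbits and of $\Lambda$-orbits. Form the bipartite graph on $X$ and $Y\times\{1,\dots,k+1\}$ in which each pair $(x,i)$ with $x\in\Omega$ is an edge joining $\Gamma x$ to $(\Lambda x,i)$. It has bounded degree and preserves the measure. Let $Y'=Y\times\{1,\dots,k\}$. Integrating $f$ over the edges that meet a set $S$ of vertices, we find that its set of neighbors $N(S)$ satisfies
$$m(N(S))\geq\frac{k+1}\kappa\,m(S)\ \mbox{ if }S\subset X,\qquad m(N(S))\geq\frac\kappa k\,m(S)\ \mbox{ if }S\subset Y'.$$
Let $\rho>1$ be the smaller of the two factors.

Let $U$ be $X$ or $Y'$, and keep only the edges that meet $U$. By \cite[Proposition 1.1]{EL10} and its proof, a Borel matching in a Borel graph of bounded degree can be changed, by flipping augmenting paths of length at most $2n+1$, into a Borel matching with no such augmenting path. Do this for $n=0,1,2,\dots$, and let $U_n\subset U$ be the set left unmatched after step $n$. During the first $n$ double steps, the part of $U$ that can be reached from $U_n$ by alternating paths grows in measure by a factor of at least $\rho$ at each double step. So $m(U_n)\leq C\rho^{-n}$. Every flip covers a new vertex of $U$, so step $n+1$ changes the matching on a set of vertices of measure at most $C(n+1)\rho^{-n}$. By the Borel--Cantelli lemma, the matchings converge to one that covers almost all of $U$.

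We now have a matching $\mathcal M_1$ that covers $X$ and a matching $\mathcal M_2$ that covers $Y'$. In each connected component of their union, use $\mathcal M_2$ if the component contains a vertex of $Y'$ missed by $\mathcal M_1$, and use $\mathcal M_1$ otherwise. A component of the first kind is an alternating path starting at that vertex, and it enters each of its vertices in $X$ through an edge of $\mathcal M_2$. So the resulting matching covers both $X$ and $Y'$. The sets $F_i$ of those $x\in\Omega$ for which $(x,i)$ is in this matching form a bounded common tiling system.
\end{proof}

\section{Lattices}\label{lat}

We pass from homogeneous spaces to Riemannian manifolds by decomposing the manifold into orbits. We use the slice theorem and the principal orbit theorem for proper actions; see \cite[Chapter 2]{DK00}.

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $M$ be the manifold, and let $H$ be the closure of the group generated by $\Gamma$ and $\Lambda$ in the isometry group of $M$. Then $H$ is a Lie group acting properly on $M$. Since $\Gamma$ and $\Lambda$ are discrete and cocompact on $M$, they are uniform lattices in $H$.

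By the slice theorem and the compactness of $H\backslash M$, finitely many invariant open sets $HS_i\cong H\times_{K_i}S_i$ cover $M$. Here $K_i$ is the compact stabilizer of a point, and $S_i$ is a small ball normal to the orbit of this point, on which $K_i$ acts linearly. By the principal orbit theorem there is a closed subgroup $K_i'\subset K_i$ such that almost every $K_i$-orbit in $S_i$ contains a point with stabilizer exactly $K_i'$. Actions of compact groups have Borel transversals. So we can choose Borel sets $\Sigma_i\subset S_i$, consisting of points with stabilizer $K_i'$, such that the sets $H\Sigma_i$ partition $M$ up to a null set and the maps
$$H/K_i'\times\Sigma_i\to H\Sigma_i,\qquad (hK_i',x)\mapsto hx,$$
are bijections. The Riemannian volume is $H$-invariant, so on $H\Sigma_i$ it corresponds to a product measure $m\times\nu_i$. We discard the indices with $\nu_i=0$.

A non-trivial isometry of a connected manifold fixes only a null set. Hence no non-trivial element of $\Gamma\cup\Lambda$ fixes a subset of $H/K_i'$ of positive measure. The co-volume of either group on $M$ is its co-volume in $H$ multiplied by $\sum_i\nu_i(\Sigma_i)$, so the ratio of the two co-volumes is the same in $M$ and in $H$. Theorem \ref{thhom} gives a bounded common tiling system $F_{1,i},\dots,F_{k+1,i}$ in each $H/K_i'$. The sets $F_j=\bigcup_iF_{j,i}\Sigma_i$ form a common tiling system in $M$. It is bounded because the $\Sigma_i$ are bounded.
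\end{proof}

\subsection{Symmetric spaces of non-compact type}

We use the Borel density theorem \cite{Bor60} in the following form: if $G$ is a connected semisimple Lie group without compact factors, then every subspace of its Lie algebra that is invariant under the adjoint action of a lattice is an ideal.

\begin{proof}[Proof of Theorem \ref{thsym}]
In the first statement, let $G$ be the identity component of the isometry group. It is semisimple without compact factors and has finite index, so $\Gamma\cap G$ is a lattice in $G$. In the second statement, let $G$ be the given group, with a left-invariant metric.

In both cases the closure of the group generated by $\Gamma$ and $\Lambda$ has a Lie algebra $\fh$ that is contained in the Lie algebra of $G$ and is invariant under $\Ad(\Gamma\cap G)$. So $\fh$ is an ideal of a semisimple Lie algebra, and hence it is perfect. Theorem \ref{thmain} applies.
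\end{proof}

\subsection{The sphere and the Euclidean plane}

On the sphere the two groups are finite, so the graph of the problem is a regular graph with no room to spare. Corollary \ref{corsph} says, for example, that if $a$ and $b$ are rotations of the same finite order $n$ about any two axes, then there is a measurable set $F$ such that both $F,aF,\dots,a^{n-1}F$ and $F,bF,\dots,b^{n-1}F$ partition $S^2$ up to null sets.

\begin{proof}[Proof of Corollary \ref{corsph}]
Let $H$ be the closure of the group generated by $\Gamma$ and $\Lambda$. If $H$ is finite or equal to $SO(3)$, Theorem \ref{thmain} applies. Otherwise $H$ is infinite and preserves an axis, which we take to be vertical.

A finite group of rotations about this axis is normalized by every rotation that preserves the axis. If $\Gamma$ or $\Lambda$ were such a group, $H$ would be finite. So each of them contains an element that exchanges the two poles. Since they have the same order, say $2n$, both consist of the $n$ rotations about the axis through multiples of $2\pi/n$, together with $n$ rotations that exchange the two hemispheres. A sector of angle $2\pi/n$ in the northern hemisphere is then a fundamental domain for both.
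\end{proof}

Among the three geometries of constant curvature in dimension two, the Euclidean plane is thus the only one in which two cocompact discrete groups of orientation preserving isometries, with the same co-volume, can fail to have a common fundamental domain. The obstruction is the one found by Laczkovich \cite{Lac88}.

\begin{example}\label{exeuc}
Let $\alpha=(\alpha_1,\alpha_2)$, where $1,\alpha_1,\alpha_2$ are linearly independent over the rationals. Let $\Gamma$ be generated by the translations in $\bz^2$ and the half-turn $x\mapsto-x$. Let $\Lambda$ be generated by the same translations and the half-turn $x\mapsto\alpha-x$. Both groups have co-volume $\frac12$.

Suppose that $F$ is a common fundamental domain, bounded or not, and let $E$ be its image in $\br^2/\bz^2$. Up to null sets, both $-E$ and $\alpha-E$ equal the complement of $E$. So $E$ has measure $\frac12$ and is invariant under translation by $\alpha$. This contradicts the ergodicity of that translation. Here the closed group generated by $\Gamma$ and $\Lambda$ has the abelian Lie algebra $\br^2$.
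\end{example}

\end{document}
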